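\documentclass[aps,pre,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Single stochastic differential equation generating $1/f$ noise\\
with any distribution of finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An explicit nonlinear stochastic differential equation for one variable is
constructed from a smooth probability density of finite variance and an
independently chosen superposition of Lorentzian spectra. We prove that its
stationary solution has exactly the given density, and that its power spectrum
lies between $1/9$ and $8$ times the given one at every frequency. For $1/f$
noise in a band of logarithmic width $L$, the relative error inside the band is
$O(L^{-2})$ and the amplitude is asymptotically the largest that the variance
permits. Every spectrum $1/f^{\beta}$ with $0<\beta<2$ is obtained to any
accuracy in any finite band. The density may be Gaussian or have bounded support,
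so neither a power-law distribution nor a second equation is needed.
\end{abstract}

\maketitle

Fluctuations with a power spectral density $S(f)$ close to $1/f$ over many
decades occur in very different systems, and their distribution is often Gaussian
\cite{Dutta81,Weissman88}. They are traditionally modeled by many independent
relaxation processes with widely spread rates \cite{McWhorter57}. Kaulakys and
Ruseckas \cite{Kaulakys04} found that one It\^o equation,
\begin{equation}
\frac{dx}{dt}=x^4+x^{5/2}\xi(t),\label{eq:KR}
\end{equation}
with Gaussian white noise $\xi(t)$ and a restricted range of $x$, also produces
$1/f$ noise. Its stationary density is proportional to $x^{-3}$. The equation was
later extended to $1/f^\beta$ spectra \cite{Kaulakys06} and analyzed by an
approximate eigenfunction expansion \cite{Ruseckas10}. In this family the slope
of the spectrum is tied to a power law in the distribution. Reference
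\cite{Ruseckas16} regards such a power law as unavoidable for a single equation.
It obtains other distributions from two coupled equations, on the basis of
scaling arguments and simulations. In related work, one equation gives any density
with a single Lorentzian \cite{Cai96,Bibby05}, sums of diffusions give several
Lorentzians \cite{Bibby05}, and reversible Markov chains give $1/f^\beta$ spectra
\cite{Erland07}. Changes of variable in particular scalar diffusions give long
memory \cite{Chen10,Micciche09}, also with Gaussian or exponential tails, where
the power-law correlations acquire logarithmic corrections \cite{Micciche09}.

Our aim is to show that in a single equation the distribution and the spectrum can
be chosen independently. For a general spectrum this holds up to an absolute
factor, and for $1/f^\beta$ noise it holds with arbitrary accuracy. We first derive
the equation, then state its properties and prove them. All results are
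analytical, and no particular physical system is considered.

We begin with a smooth positive density $p(x)$ on a finite or infinite interval
$(x_-,x_+)$, with mean $\bar x$ and variance $\sigma^2<\infty$. For a smooth
function $D(x)>0$ consider the It\^o equation
\begin{equation}
\frac{dx}{dt}=\frac{1}{p}\frac{d(pD)}{dx}+\sqrt{2D}\,\xi(t),\qquad
\langle\xi(t)\xi(t')\rangle=\delta(t-t'),\label{eq:sde}
\end{equation}
with instantaneous reflection at any end that can be reached. We use the following
standard facts \cite{Ito65,Chen12}. The process is reversible and ergodic, with
stationary density $p$. Its generator $-H$ is self-adjoint in $L^2(p\,dx)$. The
quadratic form of $H$ is $\mathcal E=\int pD\,|dF/dx|^2dx$, defined on all locally
absolutely continuous $F\in L^2(p\,dx)$ for which the integral is finite. We
restrict $H$ to functions of zero mean. With $\omega=2\pi f$, the one-sided
spectrum of the stationary signal is
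\begin{equation}
S(f)=4\left(F,\frac{H}{H^2+\omega^2}F\right),\qquad F=x-\bar x.\label{eq:S}
\end{equation}

By the spectral theorem, Eq.~(\ref{eq:S}) is a superposition of Lorentzians, so no
other spectrum can be requested. We write the requested spectrum as
\begin{equation}
S_*(f)=4\sigma^2\int_0^1\frac{\Lambda(u)}{\Lambda(u)^2+\omega^2}\,du,
\label{eq:target}
\end{equation}
where $\Lambda$ is any smooth, positive, nondecreasing function on $(0,1)$. It
lists the relaxation rates in increasing order, and $u$ is the accumulated fraction
of the variance. The problem is to find $D$.

To distribute the variance along the $x$ axis, we introduce
\begin{equation}
U=\int_x^{x_+}p\,dx,\qquad N=\int_x^{x_+}U\,dx,\qquad
\ell=\frac NU,\qquad y=\frac1U-1 .
\end{equation}
Here $\ell$ is the mean excess of the signal over the level $x$. The coordinate $y$
increases from $0$ to $\infty$, with $dy=p\,dx/U^2$, while $N$ decreases to zero.
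From now on a prime denotes $d/dy$, and integrals over $y$ run over $(0,\infty)$
unless indicated otherwise.

For $F$ of zero mean put $j_F=U^{-1}\int_x^{x_+}Fp\,dx$ and $v=j_F'=U(j_F-F)$. The
map $F\mapsto v$ is a form of the hazard rate isometry of Efron and Johnstone
\cite{Efron90}. Indeed,
\begin{equation}
\frac{d}{dx}\left(U|j_F|^2\right)=p\,|j_F-F|^2-p\,|F|^2,
\end{equation}
and $U|j_F|^2$ vanishes at both ends (at $x_+$ by the Schwarz inequality). Hence
$\int|v|^2dy=\int|F|^2p\,dx$. Every continuous $v$ of compact support is the image
of $F=\int_0^yv\,dy-v/U$, so the map is unitary onto $L^2(0,\infty)$. The signal
$F=x-\bar x$ is mapped to $v=N$. It follows that $\int N^2dy=\sigma^2$, and we can
attach a rate to each value of the signal by
\begin{equation}
u(x)=\frac1{\sigma^2}\int_0^yN^2dy=\frac1{\sigma^2}\int_{x_-}^x\ell^2p\,dx,
\qquad\lambda(x)=\Lambda(u(x)).\label{eq:u}
\end{equation}

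If $H$ acted on $v$ as multiplication by $\lambda$, we would have $S=S_*$. To
imitate this action by a differential operator, we define
\begin{equation}
g=\int_0^y\lambda N\,dy=\int_{x_-}^x\frac{\lambda\ell p}{U}\,dx,\qquad
\tau=\frac{N}{2g},\qquad
\rho=-\tau'=\frac{|N'|}{2g}+2\lambda\tau^2.\label{eq:rho}
\end{equation}
The function $g$ is finite because $N$ is square integrable and $\lambda$ is
nondecreasing. The function $\tau$ decreases from infinity to zero. We choose
$pD=U^2/|d\tau/dx|$, that is,
\begin{equation}
D(x)=\frac{2U^2g^2}{p\,(Ug+\lambda\ell^2p)}.\label{eq:D}
\end{equation}
Since $F'=-v'/U$, the quadratic form of $H$ becomes
\begin{equation}
\mathcal E(v)=\int\frac{|v'|^2}{\rho}\,dy.\label{eq:form}
\end{equation}

In the cases of main interest no boundaries have to be imposed. An end cannot be
reached if $\int dx/(pD)$ diverges there. This always happens at $x_-$, where
$\tau\to\infty$. If $\Lambda\le\lambda_{\max}$, then $1/(pD)\ge1/(2Ug)$ and
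$Ug\le\lambda_{\max}\int_x^{x_+}(x-\bar x)p\,dx$. The integral then diverges at
$x_+$ as well, provided that $x_+=\infty$ or $p$ is bounded near $x_+$.

The stochastic equation (\ref{eq:sde}) with the coefficient (\ref{eq:D}) is our
central result. For every density $p$ as above it has the following three
properties.

(i) For every $\Lambda$ and all $f>0$,
\begin{equation}
\tfrac19\,S_*(f)\le S(f)\le8\,S_*(f).\label{eq:main}
\end{equation}
If $\Lambda\ge\lambda_{\min}>0$, the spectral gap of $H$ is at least
$\lambda_{\min}/2$. Thus the process has no hidden time scale much longer than
those requested.

(ii) Let $\Lambda(u)=\lambda_{\min}e^{Lu}$, where
$L=\ln(\lambda_{\max}/\lambda_{\min})$. As $L\to\infty$,
\begin{equation}
S(f)=\frac{\sigma^2}{Lf}\left[1+O(L^{-2})\right],\label{eq:pink}
\end{equation}
uniformly for $\omega=\Lambda(u)$ with $u$ in any compact subset of $(0,1)$. This
amplitude is optimal. Since $\int_0^\infty S\,df=\sigma^2$, any signal with
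$S\ge A/f$ in a band of logarithmic width $L$ has $A\le\sigma^2/L$.

(iii) Given $0<\beta<2$, $0<f_1<f_2<\infty$ and $\varepsilon>0$, there are a bounded
$\Lambda$ and a constant $A>0$ such that $|f^\beta S(f)/A-1|\le\varepsilon$ for
$f_1\le f\le f_2$.

For example, let $p$ be the standard Gaussian density, so that
$U=\frac12\,\mathrm{erfc}(x/\sqrt2)$ and $\ell=p/U-x$. The integral (\ref{eq:u}) is
then explicit, and $1/f$ noise is generated by Eq.~(\ref{eq:D}) with
\begin{equation}
\lambda(x)=\lambda_{\max}\exp\left[-L\left(U+xp-\frac{p^2}{U}\right)\right].
\end{equation}
Equation (\ref{eq:KR}) is recovered formally from the non-normalizable density
$p=2x^{-3}$ on $x>0$. Taking $\lambda=5x^3$ gives $\ell=x$, $g=5x^4/2$ and
$D=x^5/2$.

We turn to the proofs. For fixed $\omega$ define a norm $[v]$ by
\begin{equation}
[v]^2=\left(v,\frac{\omega H}{H^2+\omega^2}v\right),\qquad\text{so that}\qquad
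S(f)=\frac4\omega[N]^2 .
\end{equation}
It satisfies two inequalities,
\begin{equation}
[v]^2\le\frac1\omega\int\frac{|v'|^2}{\rho}\,dy,\qquad
[v]^2\le\omega\,(v,H^{-1}v)\le2\omega\int\frac{|v|^2}{\lambda}\,dy.\label{eq:two}
\end{equation}
Only the last step needs an argument. It is a weighted Hardy inequality of the kind
studied in Ref.~\cite{Muckenhoupt72}. Put $j=\int_0^y|v|\,dy$. From
$\rho\ge2\lambda\tau^2$ we get
\begin{equation}
\int\rho j^2dy=2\int\tau j|v|\,dy
\le\left(2\int\rho j^2dy\right)^{1/2}\left(\int\frac{|v|^2}\lambda\,dy\right)^{1/2}.
\end{equation}
Thus $\int\rho j^2dy\le2\int|v|^2\lambda^{-1}dy$, first for $v$ of compact support
and then for all $v$ by monotone convergence. If $w\in L^2$ and
$\mathcal E(w)<\infty$, then $\int_y^\infty|w'|\,dy\le\sqrt{\tau\mathcal E(w)}$, so
that $w=-\int_y^\infty w'dy$. Therefore
\begin{equation}
|(v,w)|^2\le\left(\int j|w'|\,dy\right)^2
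\le2\,\mathcal E(w)\int\frac{|v|^2}\lambda\,dy .
\end{equation}
Taking the supremum over $w$ with $\mathcal E(w)=1$ completes the proof of
Eq.~(\ref{eq:two}). It also gives $H^{-1}\le2/\lambda_{\min}$, which is the
statement about the gap.

To prove Eq.~(\ref{eq:main}), choose $y_0\in[0,\infty]$ such that $\lambda\le\omega$
for $y<y_0$ and $\lambda\ge\omega$ for $y>y_0$. Let
\begin{equation}
B_1=\frac1\omega\int_0^{y_0}\lambda N^2dy,\qquad
B_2=\omega\int_{y_0}^\infty\frac{N^2}{\lambda}\,dy,\qquad B=B_1+B_2 .
\end{equation}
Equations (\ref{eq:target}) and (\ref{eq:u}) give $B/2\le\omega S_*/4\le B$. It is
therefore enough to show that $B/9\le[N]^2\le4B$.

For the upper bound write $N=v_1+v_2$, where $v_1=N$ for $y<y_0$ and
$v_1=2g(y_0)\tau$ for $y>y_0$. The function $v_1$ is continuous. Using
$\rho\ge|N'|/2g$ and then exchanging the order of integration, we obtain
\begin{equation}
\int\frac{|v_1'|^2}\rho\,dy\le2\int_0^{y_0}g|N'|\,dy+2g(y_0)N(y_0)
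=2\int_0^{y_0}\lambda N^2dy,\label{eq:slow}
\end{equation}
where the term $gN$ is absent if $y_0$ is $0$ or $\infty$. The remainder $v_2$
vanishes for $y<y_0$ and lies between $0$ and $N$. Hence Eq.~(\ref{eq:two}) gives
$[N]\le\sqrt{2B_1}+\sqrt{2B_2}\le2\sqrt B$.

For the lower bound let $w=(H+\omega)^{-1}N$ and $j=-w'/\rho$. In the original
variable, $w$ corresponds to the Laplace transform in time of the conditional mean
of $x(t)-\bar x$ given $x(0)=x$. This mean is nondecreasing in $x$, because two
continuous trajectories cannot change their order without meeting, and can be
joined when they meet. Since $F'=-w'/U$ for the corresponding $F$, we have $j\ge0$.
Moreover,
\begin{equation}
j'+\omega w=N,\qquad w=\int_y^\infty\rho j\,dy\ge0,\qquad
\omega\int\rho j^2dy=\omega\,\mathcal E(w)\le[N]^2,\label{eq:res}
\end{equation}
the last inequality because $(H+\omega)^2\ge H^2+\omega^2$. We test the first
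relation against a function $q$ defined by
\begin{equation}
\eta=\min(1,\lambda/\omega),\qquad J=\int_0^y\eta N\,dy,\qquad
q=\omega\eta\tau J=\frac{\eta N}{2}\,\frac{\omega J}{g}.
\end{equation}
Since $\lambda$ is nondecreasing, $\min(1,\omega/\lambda)\le\omega J/g\le1$, and
$\eta J$ is nondecreasing too. Consequently,
\begin{equation}
\int_0^yq\,dy\le\frac J2,\qquad-q'\le\omega\rho J,\qquad
\frac B2\le Y\equiv\int Nq\,dy\le\frac{\sigma^2}2 .
\end{equation}
We also have $\omega\int\rho J^2dy=2\omega\int\tau JJ'dy=2Y$.

Now multiply $j'+\omega w=N$ by $q$ and integrate by parts. The boundary term $-jq$
at the lower end is not positive. At the upper end $jq\to0$. Indeed, $j'\le N$
gives $j=O(y^{1/2})$, while $q\le N/2=o(y^{-1/2})$ because $N$ is decreasing and
square integrable. We arrive at
\begin{equation}
Y\le\omega\int\rho jJ\,dy+\omega\int\rho j\left(\int_0^yq\,dy\right)dy
\le\frac32\,\omega\int\rho jJ\,dy\le\frac32\,[N]\sqrt{2Y}.
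\end{equation}
Thus $[N]^2\ge2Y/9\ge B/9$, and property (i) is proved.

The smoothness of $\Lambda$ costs little. Take any distribution of positive rates,
convolve it in $\ln\lambda$ with a smooth kernel of small support, and admix a small
log-normal component. The result has a smooth $\Lambda$. The first step changes each
Lorentzian by a factor uniformly close to one. The second also has a uniformly small
relative effect, since the log-normal spectrum is at most a constant times
$1/(1+\omega^2)$ and every superposition is at least a positive constant times this
function. Hence \emph{every} superposition of Lorentzians of total power $\sigma^2$
is realized with the density $p$ within a factor of $10$ at all frequencies.

Properties (ii) and (iii) follow from a sharper estimate near a given frequency
$\omega$. Fix $0<\beta<2$ and $K\ge1$, and put $\theta=\ln(\lambda/\omega)$. Suppose
that the requested rates fill a window $|\theta|<2R$, with $R\ge2$, and follow a
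power law there:
\begin{equation}
\sigma^2du=N^2dy=m\,d\theta,\qquad m=m_0e^{(1-\beta)\theta}.\label{eq:h1}
\end{equation}
Suppose that the other rates do not dominate:
\begin{equation}
\sigma^2\!\int_{\theta\le-2R}\!e^{\theta}du\le Km_0e^{-2(2-\beta)R},\qquad
\sigma^2\!\int_{\theta\ge2R}\!e^{-\theta}du\le Km_0e^{-2\beta R}.\label{eq:h2}
\end{equation}
The density enters only through the positive function
\begin{equation}
\kappa=-\frac{d\ln N}{d\theta}=h(u)\frac{du}{d\theta},\qquad
h(u)=\frac{\sigma^2}{\ell^3p}.\label{eq:kappa}
\end{equation}
Suppose finally that, for some $\kappa_0,\delta\in[0,K]$, we have in the window
\begin{equation}
\kappa\le K,\qquad|\kappa-\kappa_0|\le\delta\,(1+|\theta|).\label{eq:h3}
\end{equation}
We shall show that, with $\nu=\min(\beta,2-\beta)/4$,
\begin{equation}
S(f)=\frac{Q\,m_0}{f\sin(\pi\beta/2)}\left[1+O(\delta+e^{-\nu R})\right],
\label{eq:local}
\end{equation}
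where
\begin{equation}
Q=a^{1-\beta}b^2,\qquad k=2-\beta+\kappa_0,\qquad a=\frac{k(k+\kappa_0)}2,\qquad
b=\frac{\Gamma(1+\kappa_0)}{\Gamma(k)}.
\end{equation}
The constant in Eq.~(\ref{eq:local}) and the constants $C$ in its proof depend only
on $\beta$ and $K$. For $\beta=1$ we have $Q=1$, whatever the value of $\kappa_0$.

Choose the units of time and of the signal so that $\omega=m_0=1$, and let a dot
denote $d/d\theta$. In the window put $G=gN/(\lambda m)$. Equation (\ref{eq:rho})
gives
\begin{equation}
\dot G=1-(2-\beta+\kappa)G,\qquad\rho\,dy=\frac{N^2}{m}W\,d\theta,\qquad
W=\frac{\kappa+1/G}{2G}\,e^{-\theta}.\label{eq:G}
\end{equation}
Since $N$ decreases, $gN\le\int_0^y\lambda N^2dy$, so $G\le K$ at $\theta=-2R$ by
Eq.~(\ref{eq:h2}). Integrating the linear equation for $G$, we find
$C^{-1}\le G\le C$ for $|\theta|\le R$. The difference $\Delta=G-1/k$ satisfies
$\dot\Delta=-(2-\beta+\kappa)\Delta-(\kappa-\kappa_0)/k$. Integrating this equation
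as well, we obtain for $|\theta|\le R$, with $W_0=ae^{-\theta}$,
\begin{equation}
W\ge C^{-1}e^{-\theta},\qquad
|W-W_0|\le Ce^{-\theta}\left\{\delta(1+|\theta|)+e^{-(2-\beta)R}\right\}.
\label{eq:W}
\end{equation}

The substitution $Hw=(m\phi/N)'$, $iw=N\psi$ turns the equation $(H+i)w=N$ into a
first-order system. With $\kappa$ and $W$ replaced by $\kappa_0$ and $W_0$, it reads
\begin{equation}
\dot\phi+(k-1)\phi+\psi=1,\qquad\dot\psi-\kappa_0\psi+iW_0\phi=0.\label{eq:model}
\end{equation}
This system has the solution
\begin{eqnarray}
\phi&=&\frac b{2\pi i}\int_{\mathrm{Re}\,s=\beta/2}(iW_0)^{-s}\,
\frac{\Gamma(s+k-1)}{\Gamma(1+\kappa_0-s)}\,\frac{\pi\,ds}{\sin\pi s},
\label{eq:phi}\\
\psi&=&-\frac b{2\pi i}\int_{\mathrm{Re}\,s=\beta/2-1}(iW_0)^{-s}\,
\frac{\Gamma(s+k)}{\Gamma(1+\kappa_0-s)}\,\frac{\pi\,ds}{\sin\pi s}.
\end{eqnarray}
The integrands decay at least as a power of $|s|$ times
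$e^{-\pi|\mathrm{Im}\,s|/2}$, and $d/d\theta$ multiplies them by $s$. The first
equation in (\ref{eq:model}) follows by moving the contour across $s=0$, where the
residue is $b\,\Gamma(k)/\Gamma(1+\kappa_0)=1$. The second follows from the
substitution $s\to s-1$. Both contours can be shifted by $\pm\nu$ without meeting a
pole, and therefore
\begin{equation}
e^{-\beta\theta/2}|\phi|+e^{(1-\beta/2)\theta}|\psi|\le Ce^{-\nu|\theta|}.
\label{eq:decay}
\end{equation}
On the line $s=\beta/2+i\zeta$ the two gamma functions in Eq.~(\ref{eq:phi}) are
complex conjugates. The Plancherel formula thus gives
\begin{equation}
\int_{-\infty}^\infty ae^{-\beta\theta}|\phi|^2d\theta
=\frac{\pi Q}2\int_{-\infty}^\infty
\frac{e^{\pi\zeta}\,d\zeta}{\sin^2(\pi\beta/2)+\sinh^2\pi\zeta}
=\frac{\pi Q}{2\sin(\pi\beta/2)}.\label{eq:planch}
\end{equation}

Next we transfer this solution to the actual operator. Let $0\le\chi\le1$ be a
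smooth function of $\theta$, equal to $1$ for $|\theta|\le R-1$ and to $0$ for
$|\theta|\ge R$, with $|\dot\chi|\le2$. Write $1-\chi=\chi_-+\chi_+$, where $\chi_-$
is supported in $\theta<0$ and $\chi_+$ in $\theta>0$. Now set $j=m\chi\phi/N$ and
$w=\int_y^\infty\rho j\,dy$. Since $j$ is smooth with compact support in $y$, the
function $w$ belongs to the domain of $H$, and $Hw=j'$. Equations (\ref{eq:W}),
(\ref{eq:decay}) and (\ref{eq:planch}) give
\begin{equation}
[(H+i)w]^2=\mathcal E(w)=\int mW|\chi\phi|^2d\theta
=\frac{\pi Q}{2\sin(\pi\beta/2)}+O(\delta+e^{-\nu R}).\label{eq:lead}
\end{equation}
We split the error as $N-(H+i)w=v_1+v_2$, where now $v_1=N(\chi\psi+\chi_-)-iw$. By
Eqs.~(\ref{eq:G}) and (\ref{eq:model}), $\dot v_1=Nr_1$ in the window and
$v_2=Nr_2$ everywhere, with
\begin{eqnarray}
r_1&=&\dot\chi\psi+\dot\chi_--\kappa\chi_--(\kappa-\kappa_0)\chi\psi
+i(W-W_0)\chi\phi,\\
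r_2&=&\chi_+-\dot\chi\phi-(\kappa-\kappa_0)\chi\phi .
\end{eqnarray}
For $\theta\ge R$ we have $v_1=0$. For $\theta\le-R$ we have $v_1'=N'$, and this
region is estimated as in Eq.~(\ref{eq:slow}). The inequalities (\ref{eq:two}) then
yield
\begin{eqnarray}
{[v_1]^2}&\le&C\int_{-R}^Re^{(2-\beta)\theta}|r_1|^2d\theta
+2\sigma^2\int_{\theta\le-R}e^\theta du,\\
{[v_2]^2}&\le&2\int_{-R}^Re^{-\beta\theta}|r_2|^2d\theta
+2\sigma^2\int_{\theta\ge R}e^{-\theta}du .
\end{eqnarray}
The integrals over $u$ and the terms containing $\chi_\pm$ or $\dot\chi_-$ contribute
at most $C(e^{-\beta R}+e^{-(2-\beta)R})$, by Eqs.~(\ref{eq:h1}) and (\ref{eq:h2}).
The terms containing $\dot\chi$ contribute at most $Ce^{-2\nu R}$, by
Eq.~(\ref{eq:decay}). The remaining terms contribute at most
$C(\delta^2+e^{-2\nu R})$, by Eqs.~(\ref{eq:h3}), (\ref{eq:W}) and
(\ref{eq:decay}). Hence $[v_1]+[v_2]\le C(\delta+e^{-\nu R})$. The triangle
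inequality and Eq.~(\ref{eq:lead}) now prove Eq.~(\ref{eq:local}).

For property (ii) we have $\beta=1$, $m=\sigma^2/L$ and $\kappa=h(u)/L$. Let
\begin{equation}
n=\min\{\ln(\omega/\lambda_{\min}),\,\ln(\lambda_{\max}/\omega)\}\ge8,
\end{equation}
and take $R=n/4$ and $\kappa_0=\kappa|_{\theta=0}$. Condition (\ref{eq:h2}) holds
for any $K\ge1$, and in the window $u_*\equiv\min(u,1-u)\ge n/2L$. If
\begin{equation}
h\le C_1/u_*,\qquad|dh/du|\le C_1/u_*^2\label{eq:reg}
\end{equation}
there, then $\kappa\le2C_1/n$ and $|\dot\kappa|\le4C_1/n^2$. Equation
(\ref{eq:local}) becomes
\begin{equation}
S(f)=\frac{\sigma^2}{Lf}\left[1+O(n^{-2})\right].\label{eq:edge}
\end{equation}
When $\omega=\Lambda(u)$ with $u$ in a compact subset of $(0,1)$, the number $n$ is of
order $L$ and the window stays in a larger compact subset. Condition (\ref{eq:reg})
then holds for every $p$ by smoothness, which proves Eq.~(\ref{eq:pink}).

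For several common densities, Eq.~(\ref{eq:reg}) holds on all of $(0,1)$, so that
Eq.~(\ref{eq:edge}) is valid whenever $n\ge8$, uniformly in $L$. For the uniform,
exponential and finite-variance Pareto densities, $h$ is a constant multiple of
$1/(1-u)$. For the standard Gaussian density, $d(1/h)/du=3\,d\ell/dx-x\ell$. As
$x\to+\infty$ this tends to $-1$, whence $h\sim1/(1-u)$ and $dh/du\sim1/(1-u)^2$. As
$x\to-\infty$ we have $\ell\sim|x|$ and $u\sim|x|p$, whence $h\sim1/(x^2u)$ and
$|dh/du|\sim1/(xu)^2$.

For property (iii) put $K=1+1/\beta+1/(2-\beta)$ and $\kappa_0=0$. Choose $R$ large
and $\delta$ small, so that the relative error in Eq.~(\ref{eq:local}) is below
$\varepsilon$. On the interval $1/2\le u\le1/2+u_1$, let $\Lambda$ increase from
$2\pi f_1e^{-2R}$ to $2\pi f_2e^{2R}$ with $du/d\ln\Lambda$ proportional to
$\Lambda^{1-\beta}$. By Eq.~(\ref{eq:kappa}), $\kappa\le\delta$ on this interval if
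$u_1$ is small enough. Continue $\Lambda$ smoothly so that it falls quickly to a small
constant on the left and rises quickly to a large constant on the right. The
contributions of these two parts to Eq.~(\ref{eq:h2}) can be made arbitrarily small.
All hypotheses of Eq.~(\ref{eq:local}) then hold for $f_1\le f\le f_2$, with
$m_0\propto f^{1-\beta}$, and property (iii) follows.

This last choice places most of the variance outside the band. For a Gaussian signal
this is not necessary. Let $\beta\ne1$, and let the power law (\ref{eq:h1}) hold on
the whole range $[\lambda_{\min},\lambda_{\max}]$ of $\Lambda$. Consider the limit
in which $\omega/\lambda_{\min}$ and $\lambda_{\max}/\omega$ tend to infinity. On
any fixed window, $u\to0$ and $\dot u\sim(1-\beta)u$ if $\beta<1$, while $u\to1$ and
$\dot u\sim(\beta-1)(1-u)$ if $\beta>1$. The asymptotic forms of $h$ found above give
$\kappa\to\max(0,\beta-1)$. In the same limit $S_*\sim m_0/[f\sin(\pi\beta/2)]$.
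Applying Eq.~(\ref{eq:local}) and then letting $R\to\infty$, we find
\begin{equation}
\frac{S(f)}{S_*(f)}\to
\begin{cases}
\left[(2-\beta)^2/2\right]^{1-\beta}/\,\Gamma(2-\beta)^2,&0<\beta<1,\\
(2/\beta)^{\beta-1}\,\Gamma(\beta)^2,&1<\beta<2.
\end{cases}
\end{equation}
The spectrum is thus a pure power law with a known amplitude and no logarithmic
factor.

To summarize, Eqs.~(\ref{eq:sde}) and (\ref{eq:D}) give a single stochastic
differential equation with any smooth positive stationary density of finite variance
and, up to an absolute factor, any spectrum that a stationary diffusion on an
interval can have. For $1/f$ noise the spectrum is asymptotically exact and has the
optimal amplitude. The prescribed density is the distribution at one time, so a
Gaussian $p$ does not make the process Gaussian. The best constants in
Eq.~(\ref{eq:main}) have not been determined here.

\end{document}
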